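\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Sharp Decay of the Source for Convergence to Equilibrium\\ in a Diffuse Interface Model for Tumor Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time dynamics of a Cahn--Hilliard equation for a tumor fraction, coupled with a reaction-diffusion equation for a nutrient that contains a medication source $u$. For analytic potentials, Cavaterra, Rocca and Wu proved convergence to a single equilibrium when the proliferation function is strictly positive and $\|u(t)\|_{L^2}=O(t^{-3-\rho})$. First, we prove convergence, with a better rate, for every square integrable source with finite first moment $\int_0^\infty(1+t)\|u(t)\|_{L^2}\dt$. The proliferation function may vanish, for instance in the pure phases. Then we show that the order of this moment cannot be lowered. For every $\gamma<2$, in two and in three dimensions, we construct an entire potential and a source of size $O(t^{-\gamma})$ for which a solution winds forever around a circle of equilibria. Thus the critical decay exponent is $2$, and an integrable medication does not guarantee convergence.
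\end{abstract}

\section{Introduction}

Diffuse interface models treat a tumor and its host tissue as two phases of a mixture, whose growth is fed by a nutrient. We consider the model of Hawkins-Daarud, van der Zee and Oden \cite{HZO}, with a source that represents a medication. In a bounded smooth domain $\Omega\subset\R^d$, $d=2,3$, it reads
\begin{align}
&\phi_t-\Delta\mu=P(\phi)(\sigma-\mu),&&\text{in }\Omega\times(0,\infty),\label{p1}\\
&\mu=-\Delta\phi+F'(\phi),&&\text{in }\Omega\times(0,\infty),\label{p2}\\
&\sigma_t-\Delta\sigma=-P(\phi)(\sigma-\mu)+u,&&\text{in }\Omega\times(0,\infty),\label{p3}\\
&\partial_\nu\phi=\partial_\nu\mu=\partial_\nu\sigma=0,&&\text{on }\partial\Omega\times(0,\infty),\label{bc}\\
&\phi|_{t=0}=\phi_0,\quad\sigma|_{t=0}=\sigma_0,&&\text{in }\Omega.\label{ini}
\end{align}
Here $\phi$ is the tumor fraction, $\mu$ its chemical potential and $\sigma$ the nutrient. The potential $F$ is in general nonconvex, and $P\ge0$ is the proliferation function. When $u=0$, the system conserves $\int_\Omega(\phi+\sigma)\dx$ and dissipates the energy
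\[
\cE(\phi,\sigma)=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)+\frac12\sigma^2\Big)\dx .
\]

For $u=0$, well-posedness and the global attractor were obtained in \cite{FGR}. The $\omega$-limit set of a viscous version was described in \cite{CGH}. Cavaterra, Rocca and Wu \cite[Theorem 3.1]{CRW} proved that every solution converges to a single equilibrium if $F$ is analytic and
\begin{equation}\label{old}
P>0\ \text{ on }\R,\qquad \|u(t)\|_{L^2(\Omega)}\le C(1+t)^{-3-\rho}\ \text{ for some }\rho>0 .
\end{equation}
Their rate is $t^{-\min\{\theta/(1-2\theta),\,\rho/2\}}$, where $\theta$ is a \L ojasiewicz exponent. Later work treats the system with chemotaxis and without source: see \cite{GY} for its attractor and \cite{Ya} for the convergence of trajectories in the attractor. We know of no result that relaxes \eqref{old}.

Both conditions in \eqref{old} are restrictive. The usual proliferation functions vanish in the healthy phase. Also, the energy and the mass stay bounded as soon as $u$ is integrable in time, so one may ask whether integrability already implies convergence. Our two results are as follows.

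\begin{description}
\item[1. Convergence under a finite first moment.] Every solution converges if $u$ is square integrable and $\int_0^\infty(1+t)\|u\|_{L^2(\Omega)}\dt<\infty$. The function $P$ may vanish at isolated points, and on any interval where $F$ is convex or only mildly concave. Under \eqref{old}, the exponent $\rho/2$ in the rate improves to $1+\rho$. See Theorem~\ref{conv}.
\item[2. Non-convergence under any lower moment.] For every $\gamma<2$ there is a non-convergent solution with $P\equiv1$, $F$ entire and $\|u(t)\|_{L^2(\Omega)}=O(t^{-\gamma})$. See Theorem~\ref{non}. Hence the condition $\int_0^\infty(1+t)^\alpha\|u\|_{L^2(\Omega)}\dt<\infty$ guarantees convergence for all admissible data if and only if $\alpha\ge1$.
\end{description}

The first result uses the \L ojasiewicz--Simon method \cite{Si}. We subtract from $\sigma$ a solution of the heat equation with source $u$. This restores the conservation of mass and makes the error in the energy law quadratic in the perturbation. Adding the tail of such an error to the energy is an idea from the theory of asymptotically autonomous gradient systems \cite{HT,CJ}.

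Most of the work goes into the second result. Non-convergence is known for parabolic equations with non-analytic nonlinearities \cite{PS}, but our potential must be analytic. In a rotationally symmetric domain, we design $F$ so that the energy is flat to high order in two directions transversal to a circle of equilibria. This step is in the spirit of the jet realization results of \cite{Po,DP}. A very small oscillation of the total mass then drives the solution around a loop in these two directions. Each loop produces a net rotation, by the geometric phase mechanism known from swimming at low Reynolds number \cite{SW}, and these rotations are not summable.

We leave two cases undecided. One is the pointwise borderline $\|u(t)\|_{L^2(\Omega)}=O(t^{-2})$. The other is a completely arbitrary $P\ge0$, for which we prove only that convergence holds unless $P(\phi_\infty)\equiv0$ for every limit point $\phi_\infty$. We also point out that the domain and the potential in Theorem~\ref{non} depend on $\gamma$.

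Section 2 collects the assumptions and the known results that we use. Section 3 proves convergence, and Section 4 constructs the non-convergent solutions. The Appendix contains the proof of a lemma on Neumann eigenfunctions.

\section{Preliminaries}

\subsection{Notations and assumptions}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and $\overline v$ for the mean value of $v$. We omit $\Omega$ from the names of function spaces. The operator $A=-\Delta$ has domain $H^2_N=\{v\in H^2:\partial_\nu v=0\}$, and $\lambda_1$ is its first positive eigenvalue. Constants $C,c>0$ may change from line to line. The following assumptions are those of \cite{CRW}.

\begin{itemize}
\item[\textbf{(P1)}] $P\in C^2(\R)$, $P\ge0$, and $|P'(s)|\le C(1+|s|^{q-1})$ for some $q\in[1,4]$.
\item[\textbf{(F1)}] $F=F_0+F_1$ with $F_0,F_1\in C^5(\R)$ and, for some $r\in[2,6)$,
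\[
|F_1''(s)|\le C,\quad c(1+|s|^{r-2})\le F_0''(s)\le C(1+|s|^{r-2}),\quad F(s)\ge c|s|-C .
\]
\item[\textbf{(F2)}] $F$ is real analytic on $\R$.
\end{itemize}

\subsection{Well-posedness and the \L ojasiewicz--Simon inequality}

\begin{proposition}[{\cite[Proposition 2.1 and Section 3.1]{CRW}}]\label{wp}
Assume \textbf{(P1)}, \textbf{(F1)} and $u\in L^2_{\rm loc}([0,\infty);L^2)$. For each $(\phi_0,\sigma_0)\in H^1\times L^2$, problem \eqref{p1}--\eqref{ini} has a unique global weak solution. If $u\in L^1(0,\infty;L^2)\cap L^2(0,\infty;L^2)$, the solution is strong for $t>0$, with $\phi_t\in L^2_{\rm loc}(0,\infty;H^1)$ and $\sigma_t\in L^2_{\rm loc}(0,\infty;L^2)$, and
\begin{equation}\label{bound}
\sup_{t\ge1}\big(\|\phi(t)\|_{H^3}+\|\sigma(t)\|_{H^1}\big)<\infty .
\end{equation}
\end{proposition}

Section 3.1 of \cite{CRW} is written under the decay condition in \eqref{old}. However, its estimates and their constants involve $u$ only through the two norms just mentioned.

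For $m\in\R$ we set
\[
\Upsilon_m(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)\dx+\frac{|\Omega|}2(m-\overline\phi)^2 ,
\]
so that $\Upsilon_m'(\phi)=A\phi+F'(\phi)+\overline\phi-m$.

\begin{lemma}[{\cite[Lemma 4.1]{WGZ}; see also \cite[Appendix]{CRW}}]\label{LS}
Assume \textbf{(F1)} and \textbf{(F2)}, and let $\Upsilon_m'(\psi)=0$. There are $\theta\in(0,\frac12]$ and $\beta,C>0$ such that
\[
|\Upsilon_m(\phi)-\Upsilon_m(\psi)|^{1-\theta}\le C\|\Upsilon_m'(\phi)\|_{(H^1)'}\quad\text{if }\|\phi-\psi\|_{H^1}<\beta .
\]
\end{lemma}

Any such $\theta$ is called a \L ojasiewicz exponent of $\psi$.

\section{Long-time Dynamics}

We replace \eqref{old} by the following weaker assumptions.
\begin{itemize}
\item[\textbf{(P2$'$)}] $F''\ge-\lambda_1$ on every open interval on which $P$ vanishes identically.
\item[\textbf{(U2$'$)}] $u\in L^2(0,\infty;L^2)$ and $\int_0^\infty(1+t)\|u(t)\|\dt<\infty$.
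\end{itemize}
Set $m_\infty=\overline{\phi_0}+\overline{\sigma_0}+\int_0^\infty\overline u\dt$. A \emph{steady state} is a triple $(\phi_\infty,\mu_\infty,\sigma_\infty)\in H^2_N\times\R\times\R$ with
\begin{equation}\label{sta}
A\phi_\infty+F'(\phi_\infty)=\mu_\infty,\quad P(\phi_\infty)(\sigma_\infty-\mu_\infty)=0,\quad\overline{\phi_\infty}+\sigma_\infty=m_\infty .
\end{equation}
We denote by $\omega$ the set of limit points of $(\phi(t),\sigma(t))$ in $H^2\times L^2$ as $t\to\infty$.

\begin{theorem}[Convergence to equilibrium]\label{conv}
Assume \textbf{(P1)}, \textbf{(F1)}, \textbf{(F2)} and \textbf{(U2$'$)}, and let $(\phi_0,\sigma_0)\in H^1\times L^2$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $P$ satisfies \textbf{(P2$'$)};
\item[(b)] $\omega$ contains a pair $(\phi_\infty,\sigma_\infty)$ with $P(\phi_\infty)\not\equiv0$.
\end{itemize}
Then there is a steady state such that
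\begin{equation}\label{lim}
\lim_{t\to\infty}\big(\|\phi(t)-\phi_\infty\|_{H^2}+\|\sigma(t)-\sigma_\infty\|+\|\mu(t)-\mu_\infty\|\big)=0 .
\end{equation}
In case (b), which is automatic if $P>0$, we have $\sigma_\infty=\mu_\infty$ and, for $t\ge1$,
\begin{equation}\label{rate}
\|\phi(t)-\phi_\infty\|_{H^1}+\|\sigma(t)-\sigma_\infty\|+\|\mu(t)-\mu_\infty\|^2\le C\varrho(t)+C\int_{t/8}^\infty s\|u(s)\|\ds .
\end{equation}
Here $\theta$ is a \L ojasiewicz exponent of $\phi_\infty$, $\varrho(t)=t^{-\theta/(1-2\theta)}$ if $\theta<\frac12$, and $\varrho(t)=e^{-ct}$ if $\theta=\frac12$. The constants depend on the solution.
\end{theorem}

\begin{remark}
If $\|u(t)\|\le C(1+t)^{-\gamma}$ with $\gamma>2$, then \textbf{(U2$'$)} holds and the last term in \eqref{rate} is $O(t^{2-\gamma})$. For $F(s)=\frac14(1-s^2)^2$, condition \textbf{(P2$'$)} holds in every domain if $P$ vanishes on no open subinterval of the spinodal region $|s|<1/\sqrt3$. Examples are $P(s)=(1-s^2)_+^3$ and $P(s)=(1+s)_+^3$.
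\end{remark}

We first derive an energy law for a modified nutrient. Then we describe $\omega$, prove a gradient inequality near its points, and conclude in three steps.

\subsection{Uniform-in-time estimates}

\textbf{First estimate.} Let $w$ solve $w_t+Aw=u$ with the constant initial value $w(0)=-\int_0^\infty\overline u\dt$. Put $U(t)=\int_t^\infty\|u\|\ds$. We have $\overline w(t)=-\int_t^\infty\overline u\ds$ and $\|w(t)-\overline w(t)\|\le\int_0^te^{-\lambda_1(t-s)}\|u(s)\|\ds$. Splitting the last integral at $t/2$ gives
\[
\|w(t)\|\le g(t):=2U(t/2)+U(0)e^{-\lambda_1t/2}.
\]
The function $g$ is nonincreasing, and by \textbf{(U2$'$)} it is integrable:
\begin{equation}\label{Lam}
\Lambda(t):=\int_t^\infty g\ds\le4\int_{t/2}^\infty s\|u(s)\|\ds+Ce^{-\lambda_1t/2}.
\end{equation}

\medskip\noindent
\textbf{Second estimate.} Put $\zeta=\sigma-w$. Then $\overline\phi+\overline\zeta=m_\infty$ for all $t$, and
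\begin{equation}\label{new}
\phi_t+A\mu=P(\phi)(\zeta-\mu+w),\qquad\zeta_t+A\zeta=-P(\phi)(\zeta-\mu+w).
\end{equation}
Define $D\ge0$ by
\[
D^2=\|\nabla\mu\|^2+\|\nabla\zeta\|^2+\int_\Omega P(\phi)(\zeta-\mu)^2\dx .
\]
By \eqref{bound}, $P(\phi)$ is uniformly bounded for $t\ge1$. Testing \eqref{new} by $\mu$ and $\zeta$, we find for a.e.\ $t\ge1$
\[
\frac{\rm d}{{\rm d}t}\cE(\phi,\zeta)=-D^2-\int_\Omega P(\phi)w(\zeta-\mu)\dx\le-\frac12D^2+C_0g^2 .
\]
Let $R(t)=C_0\int_t^\infty g^2\ds$. Then $\cE(\phi,\zeta)+R$ is nonincreasing and bounded below, so it has a limit $\cE_\infty$. The function $H=\cE(\phi,\zeta)+R-\cE_\infty$ satisfies
\begin{equation}\label{H}
H\ge0,\qquad H'\le-\tfrac12D^2,\qquad\lim_{t\to\infty}H(t)=0 .
\end{equation}
From \eqref{new} we also get
\begin{equation}\label{vel}
\|\phi_t\|_{(H^1)'}+\|\zeta_t\|_{(H^1)'}\le C(D+g).
\end{equation}

\medskip\noindent
\textbf{Third estimate.} Since $g$ is nonincreasing, $R(2^jt)\le C_0\sum_{n\ge j}2^nt\,g(2^nt)^2$ and $Tg(T)\le2\int_{T/2}^Tg\ds$. Hence
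\begin{equation}\label{dyad}
\sum_{j\ge0}\big(2^jt\,R(2^jt)\big)^{1/2}\le C\sum_{n\ge0}\sum_{j\le n}2^{(j-n)/2}\,2^nt\,g(2^nt)\le C\Lambda(t/2).
\end{equation}

\subsection{Proof of Theorem \ref{conv}: convergence to a single equilibrium}

\begin{proposition}\label{omega}
The set $\omega$ is nonempty, compact and connected. Each $(\phi_\infty,\sigma_\infty)\in\omega$ satisfies $\cE(\phi_\infty,\sigma_\infty)=\cE_\infty$ and, with a suitable $\mu_\infty$, is a steady state.
\end{proposition}

\begin{proof}
By \eqref{bound} and interpolation, the trajectory is continuous and precompact in $H^2\times L^2$ for $t\ge1$. This gives the first claim. Since $w\to0$ in $L^2$, the pair $(\phi,\zeta)$ has the same limit points, and \eqref{H} gives the value of the energy.

Let $(\phi,\zeta)(t_n)\to(\phi_\infty,\sigma_\infty)$. As $D\in L^2(1,\infty)$, there are $s_n\in[t_n,t_n+1]$ with $D(s_n)\to0$. By \eqref{vel} and precompactness, $(\phi,\zeta)(s_n)$ has the same limit. Then $\mu(s_n)\to\mu_\infty:=A\phi_\infty+F'(\phi_\infty)$ in $L^2$. Now $D(s_n)\to0$ shows that $\mu_\infty$ and $\sigma_\infty$ are constant and that \eqref{sta} holds.
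\end{proof}

\begin{lemma}\label{LS2}
Let $(\phi_\infty,\sigma_\infty)\in\omega$ with $P(\phi_\infty)\not\equiv0$. Then $\sigma_\infty=\mu_\infty$, and there is $\beta>0$ such that
\[
|H(t)-R(t)|^{1-\theta}\le CD(t)\quad\text{for a.e.\ }t\ge1\text{ with }\|\phi(t)-\phi_\infty\|_{H^1}<\beta .
\]
\end{lemma}

\begin{proof}
By \eqref{sta}, $\sigma_\infty=\mu_\infty$. So $\phi_\infty$ is a critical point of $\Upsilon=\Upsilon_{m_\infty}$, and $\Upsilon(\phi_\infty)=\cE_\infty$. By \eqref{bound} and interpolation, $\phi(t)$ is uniformly close to $\phi_\infty$ if $\beta$ is small. Hence $\int_\Omega P(\phi)\dx\ge c$. For $v=\mu-\zeta$, Poincar\'e's inequality gives
\[
c\,\overline v^{\,2}\le2\int_\Omega P(\phi)v^2\dx+2\int_\Omega P(\phi)(v-\overline v)^2\dx\le CD^2 .
\]
Thus $\Upsilon'(\phi)=\mu-\overline\zeta=v+(\zeta-\overline\zeta)$ satisfies $\|\Upsilon'(\phi)\|\le CD$. Moreover,
\[
H-R=\Upsilon(\phi)-\Upsilon(\phi_\infty)+\tfrac12\|\zeta-\overline\zeta\|^2 .
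\]
Since $\|\zeta\|$ is bounded and $2(1-\theta)\ge1$, we have $\|\zeta-\overline\zeta\|^{2(1-\theta)}\le CD$. The claim follows from Lemma~\ref{LS}.
\end{proof}

\textbf{Step 1. Convergence in case (b).} Let $\phi_\infty$ and $\beta$ be as in Lemma~\ref{LS2}. Suppose that $\|\phi-\phi_\infty\|_{H^1}<\beta$ on $[t_0,t_1)$, where $t_0\ge1$. Split this interval into $I_1=\{H>2R\}$ and $I_2=\{H\le2R\}$.

On $I_1$ we have $H^{1-\theta}\le CD$. Therefore $D\le CD^2H^{\theta-1}\le-C(H^\theta)'$, and $\int_{I_1}D\dt\le CH(t_0)^\theta$. If $I_2\cap[T,2T]$ is nonempty and $t'$ is its infimum, then \eqref{H} gives
\[
\int_{I_2\cap[T,2T]}D\dt\le\big(2TH(t')\big)^{1/2}\le2\big(TR(T)\big)^{1/2}.
\]
We sum over $T=2^jt_0$ and use \eqref{dyad} and \eqref{vel}. The result is
\begin{equation}\label{len}
\int_{t_0}^{t_1}\big(\|\phi_t\|_{(H^1)'}+\|\zeta_t\|_{(H^1)'}\big)\dt\le C\big(H(t_0)^\theta+\Lambda(t_0/2)\big),
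\end{equation}
with $C$ independent of $t_0$ and $t_1$.

Choose $t_0$ large with $\|\phi(t_0)-\phi_\infty\|_{H^1}<\beta/2$, and let $t_1$ be maximal. If $t_1<\infty$, then \eqref{len}, \eqref{bound} and interpolation give $\|\phi(t_1)-\phi(t_0)\|_{H^1}<\beta/2$, provided $t_0$ is large enough. This contradicts maximality. So $t_1=\infty$, and $(\phi,\zeta)$ converges in $(H^1)'\times(H^1)'$ by \eqref{len}. Thus $\omega$ is a single point, and \eqref{lim} follows.

\medskip
\textbf{Step 2. Convergence in case (a).} By Step 1 we may assume that $P(\phi_\infty)\equiv0$ for all $(\phi_\infty,\sigma_\infty)\in\omega$. Suppose that some $\phi_\infty$ is not constant. Its range is an interval on which $P=0$, so $F''+\lambda_1\ge0$ there. By \textbf{(F1)} and \textbf{(F2)}, the zeros of $F''+\lambda_1$ are isolated. So $F'(s)+\lambda_1s$ is strictly increasing on that interval. Testing \eqref{sta} by $\phi_\infty-\overline{\phi_\infty}$ gives
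\[
\|\nabla\phi_\infty\|^2=-\big(F'(\phi_\infty)-F'(\overline{\phi_\infty}),\phi_\infty-\overline{\phi_\infty}\big)<\lambda_1\|\phi_\infty-\overline{\phi_\infty}\|^2 ,
\]
which contradicts Poincar\'e's inequality.

Hence $\omega$ consists of constant pairs $(s,m_\infty-s)$ with $F(s)+\frac12(m_\infty-s)^2=\cE_\infty/|\Omega|$. The left-hand side is analytic and not constant, so these values $s$ are isolated. Being connected, $\omega$ is a single point.

\medskip
\textbf{Step 3. Convergence rate in case (b).} Let $t\ge2t_0$, with $t_0$ from Step 1. If $H\le2R$ somewhere in $[t/2,t]$, then $H(t)\le2R(t/2)$. Otherwise $H'\le-cH^{2(1-\theta)}$ on $[t/2,t]$, and integration gives $tH(t)\le C\varrho(t)^2$. In both cases
\[
\big(tH(t)\big)^{1/2}\le C\varrho(t)+C\big(tR(t/2)\big)^{1/2}.
\]
Put $\varrho_1(t)=\varrho(t)+\Lambda(t/4)$. We sum the inequalities $\int_T^{2T}D\ds\le(2TH(T))^{1/2}$ over $T=2^jt$. By \eqref{dyad} and \eqref{vel},
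\[
H(t)^{1/2}+\|\phi(t)-\phi_\infty\|_{(H^1)'}\le C\varrho_1(t).
\]
Next, we expand $\cE$ at $(\phi_\infty,\sigma_\infty)$. The linear terms cancel, because $\sigma_\infty=\mu_\infty$ and $\overline\phi+\overline\zeta=m_\infty$. Since $F''$ is bounded below, we obtain
\[
\|\phi-\phi_\infty\|_{H^1}^2+\|\zeta-\sigma_\infty\|^2\le2H+C\|\phi-\phi_\infty\|^2 .
\]
The last term is at most $\frac12\|\phi-\phi_\infty\|_{H^1}^2+C\|\phi-\phi_\infty\|^2_{(H^1)'}$. Also $\|w(t)\|\le g(t)\le C\Lambda(t/2)$. Therefore $\|\phi-\phi_\infty\|_{H^1}+\|\sigma-\sigma_\infty\|\le C\varrho_1$. Finally, by \eqref{bound},
\[
\|\mu-\mu_\infty\|^2\le C\|\phi-\phi_\infty\|_{H^2}^2\le C\|\phi-\phi_\infty\|_{H^1}.
\]
Together with \eqref{Lam} this proves \eqref{rate}. The range $1\le t\le2t_0$ is covered by enlarging $C$. \qed

\section{Non-convergence with Slowly Decaying Sources}

\begin{theorem}[Sharpness]\label{non}
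Let $d\in\{2,3\}$, $\gamma<2$ and $P\equiv1$. There exist a domain $\Omega$ (an annulus if $d=2$, a ball if $d=3$), a potential
\begin{equation}\label{pot}
F(s)=-\tfrac12s^2+\eps\big(s^4+\mathcal T(s)\big),\qquad\eps>0,\quad\mathcal T\text{ a trigonometric polynomial},
\end{equation}
initial data in $H^4\times H^2$ and a source $u\in C([0,\infty);L^2)$ with
\[
\|u(t)\|\le C(1+t)^{-\gamma},
\]
such that the $\omega$-limit set of the solution of \eqref{p1}--\eqref{ini} is a circle of steady states.
\end{theorem}

The potential \eqref{pot} is entire and satisfies \textbf{(F1)} with $F_0=\eps s^4+\frac12s^2$. Given $\alpha\in[0,1)$ and $\gamma\in(1+\alpha,2)$, the source is square integrable and has a finite moment of order $\alpha$. So the weight in \textbf{(U2$'$)} cannot be replaced by $(1+t)^\alpha$.

Fix an even integer $N\ge4$ with $2-3/N\ge\gamma$. We choose the domain, then the potential, and then the source.

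\subsection{Choice of the domain}

The domain will be invariant under rotations in the $(x_1,x_2)$-plane. They act on functions by $\cR_\vartheta=e^{\vartheta J}$, where $J=x_1\partial_{x_2}-x_2\partial_{x_1}$. The operator $J$ is skew-symmetric, commutes with $\Delta$ and preserves the Neumann condition. We also use a finite group $\Sigma$ of isometries of $\Omega$ that commute with the rotations. \emph{In this section all function spaces consist of real $\Sigma$-invariant functions.} Let
\[
E=\R\oplus\ker(A-1).
\]
Given $e_*\in\ker(A-1)$, we call $p\in\Omega$ a \emph{simple point} if it is a nondegenerate critical point of $e_*$, and every critical point of $e_*$ in $\overline\Omega$ with the value $e_*(p)$ lies in the orbit $\Sigma p$.

\begin{lemma}\label{dom}
There exist $\Omega$ and $\Sigma$ with $\dim E=5$, a function $e_*\in\ker(A-1)$ with $Je_*\ne0$, and simple points $p',p'',p_0,\dots,p_N$ with the following properties. Put
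\[
S=\{e\in E:(e,Je_*)=0\},\qquad S_0=\{e\in S:e(p')=e(p'')=0\}.
\]
Then $\dim S_0=2$, and
\begin{itemize}
\item[(i)] the forms $e\mapsto e(p_k)$, $0\le k\le N$, are pairwise linearly independent on $S_0$;
\item[(ii)] the form $e\mapsto\overline e$ is not zero on $S_0$;
\item[(iii)] the skew form $(Je,\tilde e)$ is not zero on $S_0$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. By (ii), we can choose linear coordinates $(z,y)\in\R^2\times\R^2$ on $S$ with $z=(e(p'),e(p''))$ and $y_1=\overline e$. Thus $S_0=\{z=0\}$.

\subsection{Choice of the potential}

For $G\in C^\infty(\R)$ and $e\in S$, let $f_G(e)=\int_\Omega G(e_*+e)\dx$. Trigonometric polynomials will have a fixed period, longer than the range of $e_*$.

\begin{lemma}\label{jet}
Let $k\ge1$, and let $\mathcal J_k$ be the space of Taylor polynomials of order $k$ at $0$ of the functions $f_G-f_G(0)$. Every element of $\mathcal J_k$ is obtained from a trigonometric polynomial $G$. If $p$ is a simple point, then $e\mapsto e(p)^k$ belongs to $\mathcal J_k$.
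\end{lemma}

\begin{proof}
The Taylor polynomial is $\sum_{l=1}^k\frac1{l!}\int_\Omega G^{(l)}(e_*)e^l\dx$. Trigonometric polynomials are dense in $C^k$ on the range of $e_*$, and $\mathcal J_k$ is finite dimensional. This gives the first claim.

The value $s_0=e_*(p)$ is isolated among the critical values of $e_*$ in $\overline\Omega$. Take a smooth cutoff $\chi$, equal to $1$ near $s_0$, whose support contains no other critical value. Put $G_\lambda(s)=\chi(s)\exp(i\lambda(s-s_0))$. Since $\partial_\nu e_*=0$, the tangential gradient of $e_*$ does not vanish at boundary points with $e_*\in\operatorname{supp}\chi$. So away from $\Sigma p$ we can integrate by parts along a vector field tangent to $\partial\Omega$, and that region contributes $O(\lambda^{-\infty})$. The points of $\Sigma p$ contribute equally. The stationary phase formula \cite[Theorem 7.7.5]{Ho} gives, as $\lambda\to\infty$,
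\[
\int_\Omega G_\lambda^{(l)}(e_*)e^l\dx=(i\lambda)^l\lambda^{-d/2}\big(C_p\,e(p)^l+O(\lambda^{-1})\big),
\]
with $C_p\ne0$ independent of $l$ and $e$. Hence the Taylor polynomial obtained from $\re\big[k!\,C_p^{-1}\lambda^{d/2}(i\lambda)^{-k}G_\lambda\big]$ converges to $e(p)^k$. The space $\mathcal J_k$ is closed, so it contains this limit.
\end{proof}

Let $X=H^4\cap H^2_N$, $Y=H^2$ and $\Upsilon=\Upsilon_0$. The map $\Upsilon':X\to Y$ is smooth and commutes with the rotations. We also define
\[
\cB v=\overline v+(1+A)(2A+A^2)^{-1}(v-\overline v).
\]
This operator is symmetric and positive on $L^2$, maps $H^2_N$ boundedly into $D(A^2)\subset H^4$, and equals $\frac23$ on $\ker(A-1)$.

\begin{proposition}\label{flat}
There exist a potential \eqref{pot}, a three-dimensional space $K\subset E$ and a smooth map $y\mapsto\Phi(y)\in X$, defined near $0\in\R^2$, with the following properties.
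\begin{itemize}
\item[(1)] $\overline{\Phi(y)}=y_1$, $\Upsilon'(\Phi(y))\in K$, and
\[
\widehat\Upsilon(y):=\Upsilon(\Phi(y))=\widehat\Upsilon(0)+\eps\,y_1^{N-1}y_2+O(|y|^{N+1}).
\]
\item[(2)] $\partial_1\Phi$, $\partial_2\Phi$, $J\Phi$ are linearly independent modulo $K^\perp$.
\item[(3)] The functions $\cA_j=(\cB\partial_j\Phi,J\Phi)/(\cB J\Phi,J\Phi)$ satisfy
\[
B:=(\partial_1\cA_2-\partial_2\cA_1)(0)\ne0 .
\]
\item[(4)] Let $Q$ be the $L^2$-orthogonal projection onto $K^\perp$. For small $y$ and small $q\in Y\cap K^\perp$ there is $\varphi(y,q)\in X$, smooth in $(y,q)$, with $Q\Upsilon'(\varphi(y,q))=q$ and $\varphi(y,0)=\Phi(y)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1. The limit $\eps=0$.} Apply Lemma~\ref{jet} with $k=2$ to $p'$, $p''$ and to the function $s^4$. We get $G_0$ such that $G_0(s)-s^4$ is a trigonometric polynomial and
\[
f_{G_0}=f_{G_0}(0)+|z|^2+O(|e|^3).
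\]
By Lemma~\ref{dom}(i), for $k\le N$ the powers $e(p_0)^k,\dots,e(p_N)^k$ span the homogeneous polynomials of degree $k$ on $S_0$. So for each multi-index $\alpha$ with $1\le|\alpha|\le N$ there is a trigonometric polynomial $G_\alpha$ with
\[
f_{G_\alpha}=f_{G_\alpha}(0)+\Pi_\alpha(z,y)+O(|e|^{|\alpha|+1}),
\]
where $\Pi_\alpha$ is homogeneous of degree $|\alpha|$ and $\Pi_\alpha(0,y)=y^\alpha$.

For $\ba=(a_\alpha)$ put $G^\ba=G_0+\sum a_\alpha G_\alpha$. Let $\mathcal H=\{\ba:a_\alpha=0\text{ for }|\alpha|\le2\}$. For $\ba$ near $\mathcal H$, the equation $\partial_zf_{G^\ba}=0$ has a smooth local solution $z=z_\ba(y)$. Let $\Theta(\ba)=(\Theta_\alpha(\ba))_{1\le|\alpha|\le N}$ be the Taylor coefficients at $0$ of $\hat f_\ba(y)=f_{G^\ba}(z_\ba(y),y)$.

If $\ba\in\mathcal H$, then $z_\ba(y)=O(|y|^2)$, $\Theta_\alpha(\ba)=0$ for $|\alpha|\le2$, and
\[
\frac{\partial\hat f_\ba}{\partial a_\alpha}(y)=f_{G_\alpha}(z_\ba(y),y)=f_{G_\alpha}(0)+y^\alpha+O(|y|^{|\alpha|+1}).
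\]
So at every point of $\mathcal H$ the matrix $D\Theta$ is triangular with unit diagonal. In particular, on $\mathcal H$ and for $|\alpha|\ge3$, the difference $\Theta_\alpha-a_\alpha$ depends only on the $a_{\alpha'}$ with $|\alpha'|<|\alpha|$. Solving degree by degree, we find $\ba^0\in\mathcal H$ such that $\Theta(\ba^0)$ is the list of coefficients of $y_1^{N-1}y_2$.

\textbf{Step 2. Lyapunov--Schmidt reduction.} Take $F(s)=-\frac12s^2+\eps G^\ba(s)$. Then
\[
\Upsilon(\phi)=\tfrac12(L\phi,\phi)+\eps\int_\Omega G^\ba(\phi)\dx,\qquad L\phi=A\phi-\phi+\overline\phi .
\]
The operator $L$ has kernel $E$ and is an isomorphism from $X\cap E^\perp$ onto $Y\cap E^\perp$. For $(\eps,\ba,e)$ near $(0,\ba^0,0)$, with $e\in S$, the implicit function theorem gives a unique small $W\in X\cap E^\perp$ such that $\Upsilon'(e_*+e+W)\in E$. It is smooth in $(\eps,\ba,e)$ and vanishes for $\eps=0$, so $W=\eps W_1$ with $W_1$ smooth. Therefore
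\[
f(\eps,\ba,e):=\eps^{-1}\Upsilon(e_*+e+W)=\frac\eps2(LW_1,W_1)+\int_\Omega G^\ba(e_*+e+\eps W_1)\dx
\]
is smooth up to $\eps=0$, where it equals $f_{G^\ba}(e)$.

Solve $\partial_zf=0$ for $z=z(\eps,\ba,y)$, and let $\Phi(y)=e_*+e+W$ at the point $e=(z(\eps,\ba,y),y)$. The Taylor coefficients of $\eps^{-1}\Upsilon(\Phi(y))$ of orders $1,\dots,N$ depend smoothly on $(\eps,\ba)$ and equal $\Theta(\ba)$ at $\eps=0$. Since $D\Theta(\ba^0)$ is invertible, there is a smooth curve $\ba(\eps)$ through $\ba^0$ along which they equal $\Theta(\ba^0)$. We take $\ba=\ba(\eps)$.

\textbf{Step 3. Verification.} Let $Z=\{e\in S:y=0\}$ and $K=E\cap Z^\perp$, so that $K^\perp=Z\oplus E^\perp$. The equation $\partial_zf=0$ says that $\Upsilon'(\Phi)\perp Z$. Also $\overline{e_*}=\overline W=0$. This proves (1).

At $\eps=0$ we have $\Phi(0)=e_*$, and the vectors $e_j=\partial_j\Phi(0)$ form a basis of $S_0$. Since $E=Z\oplus S_0\oplus\R Je_*$, (2) holds at $\eps=0$. There we also have $\cA_j=(\partial_j\Phi,J\Phi)/\|J\Phi\|^2$ and $\cA_j(0)=0$. Hence $B=2(Je_1,e_2)/\|Je_*\|^2$, which is nonzero by Lemma~\ref{dom}(iii). By continuity, (2) and (3) hold for small $\eps>0$.

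Finally, consider $Q\Upsilon''(\Phi(0)):X\cap K^\perp\to Y\cap K^\perp$. Its $E^\perp$-block is a small perturbation of $L$, and the Schur complement on $Z$ is $\eps\,\partial_z^2f$. Both are invertible for small $\eps>0$. We fix such an $\eps$. The implicit function theorem then gives $\varphi(y,q)\in\Phi(y)+K^\perp$ as in (4).
\end{proof}

By rotation invariance, $(\Upsilon'(\Phi),J\Phi)=0$, while $(\Upsilon'(\Phi),\partial_j\Phi)=\partial_j\widehat\Upsilon$. So (1) and (2) imply that the smooth $K$-valued map $\Upsilon'(\Phi(y))$ is $O(|y|^{N-1})$. Applying $\partial_j$ and $J$ to it, we get
\begin{equation}\label{soft}
\Upsilon''(\Phi)T=O(|y|^{N-2})\ \text{ in }H^2,\qquad\text{for }T\in\{\partial_1\Phi,\partial_2\Phi,J\Phi\}.
\end{equation}
Put $\phi_*=\Phi(0)$. Then $\overline{\phi_*}=0$, $\Upsilon'(\phi_*)=0$ and $J\phi_*\ne0$. Thus the triples $(\phi,\mu,\sigma)=(\cR_\vartheta\phi_*,0,0)$ form a circle of steady states.

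\subsection{Choice of the source}

\begin{proposition}\label{loop}
There is $\delta_0\ne0$ with the following property. For every small $\ell>0$, problem \eqref{p1}--\eqref{bc} has a strong solution on $[0,\tau]$, $\tau=\ell^{2-N}$, with a source $u\in C([0,\tau];L^2)$, such that
\[
\|u(t)\|\le C\ell^{2N-3},\qquad\|\phi(t)-\phi_*\|_{H^2}+\|\sigma(t)\|\le C\ell .
\]
Near $t=0$ it equals $(\phi_*,0,0)$. Near $t=\tau$ it equals $(\cR_{\delta(\ell)}\phi_*,0,0)$, where $\delta(\ell)=\delta_0\ell^2+O(\ell^3)$. The source vanishes near both ends.
\end{proposition}

\begin{proof}
\textbf{Step 1. A loop for the reduced dynamics.} Put $T_j=\partial_j\Phi-\cA_jJ\Phi$ and $\Gamma_{jk}=(\cB T_j,T_k)$. The matrix $\Gamma(y)$ is positive definite by Proposition~\ref{flat}(2). We look for $y(t)$, $\vartheta(t)$ and a scalar $h(t)$ such that
\begin{equation}\label{ode}
\Gamma(y)y'+\nabla\widehat\Upsilon(y)=\binom{|\Omega|h}{0},\qquad\vartheta'=-\cA_1y_1'-\cA_2y_2',\qquad\vartheta(0)=0 .
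\end{equation}
The first row only defines $h$. To solve the second row, let $I(y)$ be the smooth local solution of $\Gamma_{22}\partial_1I=\Gamma_{21}\partial_2I$ with $I(0,y_2)=y_2$. In the local coordinates $(y_1,I)$, the second row becomes
\[
I'=V(y_1,I):=-\frac{\partial_2I}{\Gamma_{22}}\,\partial_2\widehat\Upsilon=-c_0y_1^{N-1}+O(|y|^N),\qquad c_0=\frac{\eps}{\Gamma_{22}(0)}>0 .
\]
Fix a nonzero $\chi\in C_c^\infty(0,\frac12)$ with $\chi\ge0$, and put $\xi(s)=\chi(s)-\kappa\chi(s-\frac12)$. Set $y_1=\ell\xi(t/\tau)$ and $I=\ell\eta(t/\tau)$, where
\[
\eta'=\ell^{1-N}V(\ell\xi,\ell\eta),\qquad\eta(0)=0 .
\]
The right-hand side is smooth up to $\ell=0$, where it equals $-c_0\xi^{N-1}$. Since $N$ is even, at $\ell=0$ we have $\eta(1)=-c_0(1-\kappa^{N-1})\int\chi^{N-1}$, which has a simple zero at $\kappa=1$. So there is a smooth function $\kappa(\ell)$, with $\kappa(0)=1$, for which $\eta(1)=0$. As $V(0,0)=0$, uniqueness shows that $\eta$ vanishes near $0$ and near $1$.

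We have obtained a solution of \eqref{ode} in which $y$ and $h$ vanish near $t=0$ and $t=\tau$. Since $\ell^{N-1}=\ell/\tau$, for each $k\ge0$ it satisfies
\begin{equation}\label{scal}
|y^{(k)}|+|\vartheta^{(k)}|\le C_k\ell\tau^{-k},\qquad|h^{(k)}|\le C_k\ell\tau^{-k-1}.
\end{equation}
The curve $y$ is closed and has length $O(\ell)$. The change of coordinates $y\mapsto(y_1,I)$ has Jacobian $1$ at the origin. Expanding the form $\cA_1{\rm d}y_1+\cA_2{\rm d}y_2$ to first order in the new coordinates, we obtain
\[
\delta(\ell):=\vartheta(\tau)=-B\oint y_1\,{\rm d}I+O(\ell^3)=2Bc_0\ell^2\int\chi^N+O(\ell^3).
\]
The coefficient of $\ell^2$ is nonzero by Proposition~\ref{flat}(3).

\textbf{Step 2. An exact solution.} From now on $\Phi=\Phi(y(t))$. Put
\[
v=y_1'T_1+y_2'T_2=\Phi_t+\vartheta'J\Phi,\qquad q=Q(h-\cB v),\qquad\varphi=\varphi(y,q).
\]
Note that $v\in H^2_N$. We define
\begin{equation}\label{def}
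\phi=\cR_\vartheta\varphi,\quad\mu=\Upsilon'(\phi)-\overline\phi,\quad\sigma=\phi_t+(1+A)\mu,\quad u=\sigma_t+(1+A)\sigma-\mu .
\end{equation}
These are equations \eqref{p1}--\eqref{p3} with $P\equiv1$, so we only have to check the boundary conditions. By Proposition~\ref{flat}(4),
\begin{equation}\label{res}
r:=\Upsilon'(\varphi)+\cB v-h\in K .
\end{equation}
Since $K\subset D(A^2)$ and $\cB v\in D(A^2)$, we get $\mu\in D(A^2)$. Also $\phi_t=\cR_\vartheta(\varphi_t+\vartheta'J\varphi)\in H^2_N$, and hence $\sigma\in H^2_N$. So \eqref{bc} holds. The function $\varphi$ is smooth in $t$ with values in $X$, and $r$, $\cB v$ are smooth in $t$ with values in $D(A^2)$. It follows that $\sigma\in C^1([0,\tau];L^2)\cap C([0,\tau];H^2_N)$ and $u\in C([0,\tau];L^2)$. Near the two ends we have $y=0$ and $q=0$, so the solution is the stated steady state and $u=0$.

\textbf{Step 3. Size of the source.} We show that $\|u\|\le C\ell\tau^{-2}=C\ell^{2N-3}$. Let $\psi=\varphi-\Phi$. By \eqref{scal} and the smoothness of $\varphi(y,q)$, for $k\le2$,
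\begin{equation}\label{psi}
\|\partial_t^k\cB v\|_{H^4}+\|\partial_t^kq\|_{H^2}+\|\partial_t^k\psi\|_{H^4}\le C\ell\tau^{-k-1}.
\end{equation}
The system \eqref{ode} says exactly that $\Upsilon'(\Phi)+\cB v-h$ is orthogonal to $\partial_1\Phi$, $\partial_2\Phi$ and $J\Phi$. Here we use $\overline\Phi=y_1$. If $T$ is one of these three functions, then \eqref{soft}, \eqref{psi} and $\ell^{N-2}=\tau^{-1}$ give
\[
(r,T)=\big(\Upsilon'(\varphi)-\Upsilon'(\Phi),T\big)=\big(\psi,\Upsilon''(\Phi)T\big)+O(\|\psi\|_{H^4}^2)=O(\ell\tau^{-2}).
\]
By Proposition~\ref{flat}(2), $r=O(\ell\tau^{-2})$ in any norm on $K$.

Next, \eqref{def} gives
\[
u=\sigma_t+(1+A)\phi_t+A(2+A)\mu,\qquad\sigma=\phi_t-\overline\phi+(1+A)\Upsilon'(\phi).
\]
We insert \eqref{res} and use $A(2+A)\cB v=(1+A)v-\overline v$. With
\[
\rho:=\phi_t-\cR_\vartheta v=\cR_\vartheta(\psi_t+\vartheta'J\psi),
\]
we arrive at
\begin{equation}\label{u}
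u=\phi_{tt}+(1+A)\partial_t\Upsilon'(\phi)+(1+A)\rho-\overline\rho+A(2+A)\cR_\vartheta r .
\end{equation}
The last term has just been estimated. By \eqref{scal} and \eqref{psi}, $\|\rho\|_{H^2}\le C\ell\tau^{-2}$, and
\[
\|\phi_{tt}\|=\|\varphi_{tt}+2\vartheta'J\varphi_t+\vartheta''J\varphi+(\vartheta')^2J^2\varphi\|\le C\ell\tau^{-2}.
\]
It remains to treat $\partial_t\Upsilon'(\phi)$. We have
\[
\cR_{-\vartheta}\,\partial_t\Upsilon'(\phi)=\Upsilon''(\Phi)\Phi_t+\big(\Upsilon''(\varphi)-\Upsilon''(\Phi)\big)\Phi_t+\Upsilon''(\varphi)\psi_t+\vartheta'J\Upsilon'(\varphi).
\]
Each term on the right is $O(\ell\tau^{-2})$ in $H^2$. For the first this follows from \eqref{soft}, and for the next two from \eqref{psi}. For the last, \eqref{res} gives $\|\Upsilon'(\varphi)\|_{H^4}\le C\ell\tau^{-1}$. This proves the bound on $u$. The bounds on $\phi-\phi_*$ and $\sigma$ follow from \eqref{scal}, \eqref{psi} and the formula for $\sigma$.
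\end{proof}

\textbf{Proof of Theorem \ref{non}.} Let $\ell_n=n^{-1/2}$ for $n\ge n_0$, with $n_0$ large, and put
\[
t_n=\sum_{n_0\le k<n}\ell_k^{2-N},\qquad\vartheta_n=\sum_{n_0\le k<n}\delta(\ell_k).
\]
On $[t_n,t_{n+1}]$ we use the solution of Proposition~\ref{loop} with $\ell=\ell_n$, shifted in time and rotated by $\vartheta_n$. The pieces fit together to a global strong solution. By Proposition~\ref{wp}, it is the weak solution with data $(\phi_*,0)$. Since $t_{n+1}\le Cn^{N/2}$, on $[t_n,t_{n+1}]$ we have
\[
\|u(t)\|\le Cn^{-(2N-3)/2}\le C(1+t)^{-2+3/N}\le C(1+t)^{-\gamma}.
\]
The increments $\vartheta_{n+1}-\vartheta_n=\delta_0/n+O(n^{-3/2})$ tend to zero and have a divergent sum. So every angle is a limit point of $\vartheta_n$ modulo $2\pi$. On $[t_n,t_{n+1}]$ the pair $(\phi,\sigma)$ stays within $C\ell_n$ of $(\cR_{\vartheta_n}\phi_*,0)$. Therefore $\omega=\{(\cR_\vartheta\phi_*,0):\vartheta\in\R\}$, which is a circle because $J\phi_*\ne0$. \qed

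\begin{remark}
The gap between the exponents $1$ and $2$ is caused by the change of the total mass. If $\overline u\equiv0$ and $\|u(t)\|\le C(1+t)^{-\gamma}$ with $\gamma>1$, then $\|w(t)\|\le C(1+t)^{-\gamma}$. Section 3 applies with this function as $g$, and yields \eqref{lim} under (a) or (b). For such sources the exponent $1$ is sharp. Indeed, $\phi=\cR_{\log(1+t)}\phi_*$, $\mu=0$, $\sigma=\phi_t$ is a non-convergent solution whose source $u=\phi_{tt}+(1+A)\phi_t$ has zero mean and is $O(t^{-1})$.
\end{remark}

\section{Appendix}

\textbf{Proof of Lemma \ref{dom}.} In each case below, the eigenspace has the form $\{\re(aZ_3+bZ_1):a,b\in\mathbb C\}$, where $Z_k$ depends on an angular variable $\vartheta$ through the factor $e^{ik\vartheta}$. We write
\[
e=c+\re(aZ_3+bZ_1),\qquad e_*=\re(Z_3+\delta b_*Z_1),\qquad\varpi=e^{2\pi i/3},
\]
with $b_*\in\mathbb C$ generic and $\delta>0$ small.

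The critical points of $\re Z_3$ with nonzero value will be nondegenerate. They persist for small $\delta$, and all other critical values of $e_*$ tend to $0$ with $\delta$. The conditions $\dim S_0=2$ and (i)--(iii) are open, so it suffices to check them at $\delta=0$. There $S=\{a\in\R\}$, $\overline e=c$, and on $S$ the form $(Je,\tilde e)$ is a nonzero multiple of $\operatorname{Im}(b\,\overline{\tilde b})$, with the bar denoting here the complex conjugate. So (iii) holds if $e\mapsto b$ is injective on $S_0$.

\medskip
\textbf{The case $d=3$.} Let $\Sigma$ be generated by $x_3\mapsto-x_3$. The spherical Bessel function $j_3$ solves $(r^2j_3')'+(r^2-12)j_3=0$. Its positive critical points $r_1<r_2<\cdots$ therefore exceed $\sqrt{12}$ and are nondegenerate. The function $j_3^2+r^2(j_3')^2/(r^2-12)$ is strictly decreasing for $r>\sqrt{12}$. So the values $R_l=j_3(r_l)$ satisfy $|R_1|>|R_2|>\dots>0$.

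Let $\Omega$ be the ball of radius $r_{N+2}$. By \cite[Lemma 2.5]{HP}, the derivatives of spherical Bessel functions of different orders have no common positive zero. Hence $\ker(A-1)$ consists of the functions $j_3(r)$ times a spherical harmonic of degree $3$ that is even in $x_3$. With $\psi$ the colatitude, it has the above form with
\[
Z_3=j_3(r)\sin^3\psi\,e^{3i\vartheta},\qquad Z_1=j_3(r)\sin\psi\,(1-5\cos^2\psi)\,e^{i\vartheta}.
\]
The critical points of $\re Z_3$ with nonzero value are the points $p_{l,j}$ of the plane $x_3=0$ with $r=r_l$ and $\vartheta=2\pi j/3$, for $j=0,1,2$, and their antipodes. They are nondegenerate. The corresponding critical values of $e_*$ are
\[
\pm R_l\big(1+\delta\re(b_*\varpi^j)\big)+O(\delta^2).
\]
They are pairwise distinct for generic $b_*$ and small $\delta$. So the perturbed points with $l\le N+1$ are simple.

At $\delta=0$ we have $e(p_{l,j})=c+R_lq_j$, where $q_j=a+\re(b\varpi^j)$, and $(c,q_0,q_1,q_2)$ are coordinates on $S$. Take $p'=p_{1,0}$, $p''=p_{2,1}$ and $p_k=p_{k+1,2}$. Then $S_0=\{q_0=-c/R_1,\ q_1=-c/R_2\}$ has the coordinates $(c,q_2)$, and $e(p_k)=c+R_{k+1}q_2$. This gives (i) and (ii). If $e\in S_0$ and $b=0$, then $q_0=q_1=q_2$. Since $R_1\ne R_2$, this forces $e=0$, and (iii) follows.

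\medskip
\textbf{The case $d=2$.} We first work on the flat cylinder $(0,L)\times\R/2\pi\mathbb Z$, with coordinates $(x,\vartheta)$ and $J=\partial_\vartheta$. Its Neumann eigenvalues are $k^2+(\pi l/L)^2$, for $k,l\ge0$. Choose a prime $\mathsf p=2M+1$ with $M>2N+2$, and let $L=L_0:=\pi\sqrt{\mathsf p/8}$. Then the pairs $(k,l)=(3,M)$ and $(1,M+1)$ give the same eigenvalue. No other pair does, because $\mathsf pk^2+8l^2=9\mathsf p+8M^2$ implies $l\equiv\pm M\pmod{\mathsf p}$ and $l<M+\mathsf p$. The eigenspace has the above form with
\[
Z_3=\cos(M\pi x/L)\,e^{3i\vartheta},\qquad Z_1=\cos((M+1)\pi x/L)\,e^{i\vartheta}.
\]
The critical points of $\re Z_3$ with nonzero value are nondegenerate. They are
\[
p^+_{l,j}=\Big(\frac{lL}M,\frac{2\pi j}3+l\pi\Big),\qquad p^-_{l,j}=p^+_{l,j}+(0,\pi),\qquad0\le l\le M,\quad j=0,1,2 .
\]
With $c_l=\cos(l\pi/M)$, we have $e(p^\pm_{l,j})=c\pm\big(a+c_l\re(b\varpi^j)\big)$ for real $a$. The corresponding critical values of $e_*$ are $\pm\big(1+\delta c_l\re(b_*\varpi^j)\big)+O(\delta^2)$. For $1\le l\le N+1$ the numbers $c_l$ are positive, so the perturbed points are simple for generic $b_*$ and small $\delta$.

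Take $p'=p^+_{1,0}$, $p''=p^-_{1,1}$ and $p_k=p^+_{k+1,1}$. At $\delta=0$,
\[
S_0=\{c+a=-c_1\re b,\quad c-a=c_1\re(b\varpi)\}.
\]
So $b$ is a coordinate on $S_0$, which gives (iii). On $S_0$ we have $2c=c_1\re(b\varpi-b)$ and $e(p_k)=-c_1\re b+c_{k+1}\re(b\varpi)$. This gives (ii) and (i). We now fix $b_*$ and $\delta$.

Finally, consider the annulus $\{n<r<n+L\}$, and let $\Sigma$ be generated by the rotation through $2\pi/n$. Put $x=r-n$, and let $\vartheta$ be $n$ times the polar angle. For $\Sigma$-invariant functions, the eigenvalue problem separates into the Neumann problems
\[
-\psi''-\frac{\psi'}{n+x}+\frac{k^2\psi}{(1+x/n)^2}=\lambda\psi\quad\text{on }(0,L),\qquad k\ge0 .
\]
Their eigenvalues are at least $k^2(1+L/n)^{-2}$. The eigenvalues, and the eigenfunctions in $C^2$ after rescaling $x$ to $[0,1]$, depend continuously on $(1/n,L)$ up to $1/n=0$. On the cylinder, the difference between the eigenvalues $(3,M)$ and $(1,M+1)$ changes sign at $L=L_0$. So for large $n$ they coincide at some $L_n$, with $L_n\to L_0$, and differ from all other eigenvalues. Simplicity of the chosen points and conditions (i)--(iii) are stable under this $C^2$ perturbation. A dilation of the annulus makes the common eigenvalue equal to $1$. \qed

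\end{document}
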